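# Decomposable Canonical Modules and the Hilbert Scheme of Points

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All schemes in this paper are of finite type over $\mathbb C$, and varieties are reduced and irreducible. We write $H_n^r$ for the *principal component* of the Hilbert scheme of $r$ points in $\mathbb C^n$. This is the closure of the set of reduced subschemes, with its reduced structure, and it has dimension $nr$. Our purpose is to decide whether $H_n^r$ is always normal. It is not. We show (see Theorem 4.4 and Corollary 4.5) that whenever $n\ge 31$ and $r\ge 63$ there is a point of $H_n^r$ with the following properties:

a) $H_n^r$ has $64$ analytic branches there, and any two of them meet in codimension at least $434$.

b) The canonical module of the completed local ring is decomposable, and the $S_2$-ification is not local.

c) No scheme with the same support as $H_n^r$ satisfies $S_2$ there.

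For $n\le 2$ the Hilbert scheme is smooth [Fo]. Haiman [Hai, Conjecture 5.2.1] conjectured that the isospectral cover of $H_n^r$ is normal and Cohen–Macaulay for every $n$, which would imply the same for $H_n^r$. Lee [Le] showed that $H_8^9$ is not Cohen–Macaulay. Ercan [Er] has recently disproved the normality of the cover for every $n\geq3$. Failure of normality need not descend from a cover, however. Jelisiejew's pathologies [Je] concern the full Hilbert scheme rather than its principal component. To our knowledge, it was not known whether $H_n^r$ is normal, $S_2$, or even unibranch.

We use the idea of Hochster and Huneke [HH], which refines a theorem of Hartshorne [Har]. The splitting of the top local cohomology, and with it the failure of the $S_2$-ification to be local, is decided by a graph that records which branches meet in codimension one. So we need no equations and no resolutions. It is enough to list the branches through one well-chosen point and to bound their intersections.

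The same method applies to secant varieties. Oeding [Oe] conjectured that all secant varieties of Segre products are arithmetically Cohen–Macaulay, and the corresponding question for Veronese varieties goes back to Geramita [Ge]. Both statements are false (Theorems 5.1 and 5.2). For instance, the variety of $3\times4\times5$ tensors of border rank at most five is not $S_2$.

In §2 we put the connectedness theorems in the form that we need; nothing there is new. In §3 we study the quadrics through one explicit finite set. The main theorem is proved in §4, and secant varieties are treated in §5.

## 2. Branches and $S_2$-ification

**(2.1) Definition.** Let $x$ be a point of a variety $X$. The *branches* of $X$ at $x$ are the irreducible components of the analytic germ $(X,x)$. They correspond to the minimal primes of $\hat{\mathcal O}_{X,x}$, and each has dimension $\dim X$. We say that $x$ has *type* $(s,c)$ if there are exactly $s$ branches and any two meet in codimension at least $c$.

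The type is unchanged by taking the product with a smooth germ, and hence by pulling back along a smooth morphism.

**(2.2) Theorem ([HH, Theorems 3.3 and 3.6]).** *Let $(R,\mathfrak m)$ be a complete equidimensional local ring of dimension $d$. Form the graph whose vertices are the minimal primes of $R$, with $P$ and $Q$ joined when $P+Q$ has height one. The following are equivalent: this graph is connected; $H^d_{\mathfrak m}(R)$ is indecomposable; the canonical module $\omega_R$ is indecomposable; the $S_2$-ification $\operatorname{End}_R(\omega_R)$ is local. When they hold, the quotient of $R$ by a proper ideal with at most $d-2$ generators has connected punctured spectrum.*

**(2.3) Proposition.** *Let $x\in X$ have type $(s,c)$ with $s,c\ge2$. Put $d=\dim X$ and $R=\hat{\mathcal O}_{X,x}$. Then $X$ is not normal at $x$, and:*

*a) $H^d_{\mathfrak m}(R)$ and $\omega_R$ are direct sums of $s$ indecomposable modules, and the $S_2$-ification of $R$ has $s$ maximal ideals.*

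*b) If $X'_{\rm red}=X$, then $\mathcal O_{X',x}$ is not $S_2$, and its depth is at most $d-c+1$.*

*c) If $X$ lies in a smooth variety of dimension $N$, then at least $N-d+c-1$ equations are needed to define it set-theoretically near $x$.*

*Proof.* A normal variety has one branch at each point. Let $P_1,\dots,P_s$ be the minimal primes of $R$.

a) The cokernel of $R\hookrightarrow\bigoplus R/P_i$ has dimension at most $d-2$. Hence $H^d_{\mathfrak m}(R)\cong\bigoplus H^d_{\mathfrak m}(R/P_i)$, and dually $\omega_R\cong\bigoplus\omega_{R/P_i}$. By (2.2), each summand is indecomposable and each $\operatorname{End}(\omega_{R/P_i})$ is local. There are no nonzero maps between distinct summands of $\omega_R$.

b) Let $R'=\hat{\mathcal O}_{X',x}$. If $\mathcal O_{X',x}$ were $S_2$, then $R'$ would be its own $S_2$-ification. But its graph has $s$ vertices and no edges, contrary to (2.2).

For the depth, let $\mathfrak p$ be a generic point of the intersection of the first branch with the union of the others. The punctured spectrum of $R'_{\mathfrak p}$ is disconnected, so $\operatorname{depth}R'_{\mathfrak p}\le1$ by [Har]. Therefore $\operatorname{depth}R'\le 1+\dim R'/\mathfrak p\le d-c+1$.

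c) Suppose that $t$ equations suffice. Choose $d-c$ further functions that cut all pairwise intersections of branches down to $x$. Every branch retains positive dimension, so the resulting punctured spectrum is disconnected. Apply (2.2) to the completed ambient local ring to get $t+d-c\ge N-1$. ∎

**(2.4) Proposition.** *Let $\pi:Y\to X$ be a proper surjective map of varieties, with $\pi^{-1}(x)=\{y_1,\dots,y_s\}$. Suppose that $Y$ is smooth and $d\pi$ is injective at every $y_i$. Suppose also that the images of any two of these tangent spaces meet in codimension at least $c\ge1$ in each. Then $x$ has type $(s,c)$.*

*Proof.* By properness, $(X,x)$ is the union of the smooth germs $\pi(Y,y_i)$. The dimension of the intersection of two smooth germs is at most that of the intersection of their tangent spaces. ∎

## 3. Quadrics through a self-associated set

**(3.1) Notation.** Fix $k\ge5$, and put $G=(\mathbb Z/2)^k$, $m=2^k$ and $n=m-1$. Let $V=\mathbb C^G$, with coordinate ring $S=\mathbb C[x_g:g\in G]$. Let $\Gamma\subseteq\mathbb P(V)$ consist of the $m$ coordinate points $e_g$ and the $m$ characters $\chi=(\chi(g))_{g\in G}$. The Fourier transform is a projective automorphism that exchanges these two halves of $\Gamma$. As a union of two orthogonal bases, $\Gamma$ is self-associated in the classical sense [EP].

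Let $I$ be the ideal of $\Gamma$. Fix a linear form $h$ that vanishes at no point of $\Gamma$. In particular, $h$ involves all $m$ variables. We regard $\Gamma$ as a subset of the affine space $\mathbb A=\{h=1\}\subseteq V$. For $v\in V$, $\partial_v$ denotes the derivative in the direction $v$.

**(3.2) Proposition.**

*a) $I$ is generated by the binomials $x_ax_b-x_cx_d$ with $a+b=c+d\ne0$. The Hilbert function of $S/I$ is $1,m,2m-1,2m,2m,\dots$. In particular, $\dim I_2=\binom n2$.*

*b) Up to a scalar there is exactly one relation $\sum_{x\in\Gamma}\lambda_xQ(x)=0$ valid for all $Q\in S_2$, and every $\lambda_x$ is nonzero.*

*c) The ring $S/(I,h)$ has Hilbert function $1,n,n,1$, and its socle is its component of degree three.*

*Proof.* a) Let $J\subseteq I$ be generated by the binomials. Call a monomial *mixed* if it is not a power of one variable, and call the sum of its indices its *weight*.

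We claim that mixed monomials of the same degree and weight are congruent modulo $J$. In degree two this is the definition. In higher degree, if $a\ne b$ then $x_ax_bw\equiv x_g(x_{g+a+b}w)$ for every $g$, and the second factor is mixed for all but at most one $g$. Given two monomials, choose a $g$ that works for both and use induction.

Thus in each degree at least two, $S/J$ is spanned by the $m$ pure powers and one mixed monomial of each weight that occurs. There are $m-1$ such weights in degree two and $m$ in higher degrees. These monomials are independent on $\Gamma$. Indeed, the coordinate points detect the pure powers, and a monomial of weight $g$ has value $\chi(g)$ at $\chi$. Hence $J=I$.

b) Orthogonality of characters gives $\sum_\chi Q(\chi)=m\sum_gQ(e_g)$. Now rescale the points into $\mathbb A$. Uniqueness follows from a).

c) The Hilbert function follows from a), since $h$ is a nonzerodivisor on $S/I$. The functional $F(f)=\sum\lambda_xf(x)$ on $S_3$ kills $I_3+hS_2$. If $\ell\in S_1$ and $F(\ell S_2)=0$, then $\ell$ is constant on $\Gamma$ by the uniqueness in b), so $\ell\in\mathbb Ch$. Hence multiplication pairs the components of degrees one and two perfectly. ∎

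**(3.3) Discussion.** Fix $u\ne0$ in $G$. For each coset $A$ of $\{0,u\}$ choose a representative $a$, and put
$$y_A=x_a+x_{a+u},\qquad z_A=x_a-x_{a+u}.$$
These forms are a basis of $S_1$, so every linear form has a *$y$-part* and a *$z$-part*. Let $H^\pm$ be the set of characters with $\chi(u)=\pm1$. On $H^+$ we have $z_A=0$ and $y_A=2\chi(a)$. On $H^-$ we have $y_A=0$ and $z_A=2\chi(a)$.

For $A\ne B$, the quadric $y_Az_B$ lies in $I_2$. Let $W_u$ be the span of these quadrics. It contains $x_ax_b-x_{a+u}x_{b+u}$ whenever $a+b\ne0,u$. Hence the spaces $W_u$ together span $I_2$.

We also need a case of the uncertainty principle [DS]:

$(*)$ *A nonzero combination of at most five of the $y_A$ is nonzero at more than two points of $H^+$. The same holds for the $z_A$ on $H^-$.*

To see this, view $H^+$ as a group of order $m/2\geq 16$, on which the $y_A/2$ are distinct characters. A combination $f$ of at most five characters satisfies $\max|f|^2\le5\cdot\operatorname{mean}|f|^2$, by the Cauchy–Schwarz inequality. So $f$ is nonzero at no fewer than $16/5$ points. Translation by a character in $H^-$ gives the second assertion.

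The next result is the computation on which everything else rests.

**(3.4) Proposition.** *Let $\Theta\subseteq\Gamma$ omit at most two points, and let $\varphi:I_2\to S_1$ be linear. Suppose that for every relation $\sum l_iQ_i=0$ with $l_i\in S_1$ and $Q_i\in I_2$, the quadric $\sum l_i\varphi(Q_i)$ agrees on $\Theta$ with an element of $hS_1$. Then there is a vector $v\in V$ such that $\varphi(Q)-\partial_vQ\in\mathbb Ch$ for all $Q\in I_2$.*

*Proof.* After applying the Fourier transform if necessary, we may choose $g_0$ so that $e_g\in\Theta$ for all $g\neq g_0$. Fix $u\ne0$, and let $C$ be the coset of $g_0$.

*Step 1.* Fix a coset $B$, and put $\ell_A=\varphi(y_Az_B)$ for $A\ne B$. For distinct $A,A'\ne B$, the relation $y_{A'}(y_Az_B)=y_A(y_{A'}z_B)$ gives a linear form $\psi$ with
$$y_{A'}\ell_A-y_A\ell_{A'}=h\psi\quad\text{on }\Theta .$$
Evaluating at coordinate points shows that $\psi$ involves only the $x_g$ with $g\in A\cup A'\cup\{g_0\}$. Since $\psi$ vanishes on $H^-\cap\Theta$, its $z$-part is zero by $(*)$. Hence $\psi=\alpha_{AA'}y_{A'}-\alpha_{A'A}y_A$ for some scalars $\alpha_{AA'}$ and $\alpha_{A'A}$.

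On $H^+$ we have $y_A^2=4$. Multiplying by $y_Ay_{A'}/4h$ therefore gives
$$y_A\ell_A/h-y_{A'}\ell_{A'}/h=\alpha_{AA'}y_A-\alpha_{A'A}y_{A'}\quad\text{on }H^+\cap\Theta .$$
Add these equations for the pairs $(A,A')$, $(A',A'')$ and $(A'',A)$. The left sides cancel, and $(*)$ yields $\alpha_{AA'}=\alpha_{AA''}$. Call this common value $\alpha_A$, and put $\ell_{AB}=\ell_A-\alpha_Ah$. Then
$$y_{A'}\ell_{AB}=y_A\ell_{A'B}\quad\text{on }\Theta. \tag{1}$$

Evaluating (1) at the coordinate points in each $A'$ shows that $\ell_{AB}$ involves only the $x_g$ with $g\in A\cup B\cup\{g_0\}$. Since $h$ involves all the variables, $\ell_{AB}$ is the only such form congruent to $\varphi(y_Az_B)$ modulo $h$.

*Step 2.* Write the $y$-part of $\ell_{AB}$ as $py_A+qy_B+wy_C$, with $w=0$ if $C\in\{A,B\}$. Use primed letters for $\ell_{A'B}$. On $H^+$ we have $y_Ay_{A'}=2y_{A+A'}$, so (1) becomes
$$py_{A+A'}+qy_{A'+B}+wy_{A'+C}=p'y_{A+A'}+q'y_{A+B}+w'y_{A+C}$$
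on $H^+\cap\Theta$. By $(*)$ this is an identity of linear forms.

Choosing $A'\notin\{A,B,C,A+B+C\}$ gives $q=w=0$. This holds for every $A\neq B$. The same identity, now with $A'$ arbitrary, gives $p=p'$. Thus the $y$-part of $\ell_{AB}$ is $p_By_A$, where $p_B$ does not depend on $A$.

For $\chi_0\in H^-$, the substitution $x_g\mapsto\chi_0(g)x_g$ preserves $\Gamma$, fixes each coordinate point, and exchanges $y_A$ with $\pm z_A$. So the same argument applies with the roles of $y$ and $z$ exchanged. By the uniqueness in Step 1, it concerns the same forms $\ell_{AB}$. It shows that the $z$-part of $\ell_{AB}$ is $q_Az_B$, where $q_A$ does not depend on $B$.

Define $v^u\in V$ by $z_B(v^u)=p_B$ and $y_A(v^u)=q_A$. Then $\ell_{AB}=\partial_{v^u}(y_Az_B)$. Hence $\varphi\equiv\partial_{v^u}$ modulo $h$ on $W_u$.

*Step 3.* Let $u\ne u'$ be nonzero, let $b\in G$, and put $a=b+u+u'$. Then
$$Q=x_ax_b-x_{a+u}x_{b+u}=x_ax_b-x_{a+u'}x_{b+u'}$$
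lies in $W_u\cap W_{u'}$. The forms $\partial_{v^u}Q$ and $\partial_{v^{u'}}Q$ are congruent modulo $h$ and involve only four variables, so they are equal. Comparing coefficients of $x_a$ gives $v^u_b=v^{u'}_b$. Thus $v^u$ is independent of $u$. Since the $W_u$ span $I_2$, the proof is complete. ∎

## 4. Disconnectedness of the principal component

We keep the notation of §3 and put $r=2n+1$. For $p\in\Gamma$, let $\Gamma_p=\Gamma-\{p\}$, a set of $r$ points in $\mathbb A$. By (3.2b), the quadrics through $\Gamma_p$ are exactly those of $I_2$, whichever point $p$ is omitted. Shrinking the $2n+2$ sets $\Gamma_p$ to a point therefore produces the same scheme each time. We shall see that each set accounts for one branch.

Smoothing a graded algebra by shrinking a finite set is a familiar device, as is the use of the resulting weights; see [IE], [Sh] and [CEVV].

**(4.1) Discussion.** Choose an origin and linear coordinates $t_1,\dots,t_n$ on $\mathbb A$, and let $P=\mathbb C[t_1,\dots,t_n]$. Restriction identifies $S_2$ with $P_{\le2}$ and $hS_1$ with $P_{\le1}$. Let $K\subseteq P_2$ be the space of leading forms of $I_2$. It has codimension $n$, so
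$$Z_0=\operatorname{Spec}P/(K+P_{\ge3})$$
has length $r$.

Choose $n$ quadratic monomials that give a basis of $P_2/K$. Together with $1,t_1,\dots,t_n$, they form a set $\mathcal B$. Let $\mathcal U\subseteq\operatorname{Hilb}^r(\mathbb A)$ be the open set of those $Z$ for which $\mathcal B$ is a basis of $\mathcal O_Z$.

No nonzero polynomial of degree at most one vanishes on a scheme $Z\in\mathcal U$. The leading forms of the quadratic polynomials that vanish on $Z$ form a space $K(Z)\subseteq P_2$ of dimension $\binom n2$. The set $\mathcal U$ contains $Z_0$ and every $\Gamma_p$, and $K(Z_0)=K(\Gamma_p)=K$. It is stable under translations and dilations, and these do not change $K(Z)$.

Express every monomial of degree at most three in the basis $\mathcal B$. The coefficients embed $\mathcal U$ as a closed subscheme of an affine space. The dilation $Z\mapsto tZ$ multiplies the coefficient of a basis element of degree $j$ in a monomial of degree $i$ by $t^{i-j}$. For monomials outside $\mathcal B$, all these exponents are nonnegative. Hence $tZ$ is defined, and is holomorphic in $(t,Z)$, for $t=0$ as well.

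The coordinates of weight zero are equivalent to $K(Z)$. Let $\xi(Z)$ be the vector of coordinates of positive weight. Then $Z_0$ is the point with $K(Z)=K$ and $\xi(Z)=0$, and $\xi(Z)\neq0$ whenever $Z$ is reduced.

Finally, the *centroid* $\gamma(Z)=\frac1r(\operatorname{tr}t_1,\dots,\operatorname{tr}t_n)$ is a regular function of $Z$, where traces are taken on $\mathcal O_Z$. We call $Z$ *centered* if $\gamma(Z)=0$. Let $\Gamma_p^0$ be the centered translate of $\Gamma_p$.

**(4.2) Proposition.** *If $Z\in\mathcal U$ is centered and $K(Z)=K$, then either $Z=Z_0$, or $Z=s\Gamma_p^0$ for some $p\in\Gamma$ and $s\ne0$.*

*Proof.* There is a linear map $\varphi:I_2\to S_1$ such that the quadrics vanishing on $Z$ are exactly the $Q+h\varphi(Q)$. If $\sum l_iQ_i=0$, then
$$h\sum l_i\varphi(Q_i)=\sum l_i\bigl(Q_i+h\varphi(Q_i)\bigr)$$
vanishes on $Z$. So $\sum l_i\varphi(Q_i)$ vanishes on $Z$, and hence lies in $I_2+hS_1$.

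Apply (3.4) with $\Theta=\Gamma$. We obtain $v\in V$ and a linear functional $c$ on $I_2$ such that the functions $Q(x+v)+c(Q)$ on $\mathbb A$ vanish on $Z$.

The relation $y_{A'}(y_Az_B)=y_A(y_{A'}z_B)$ now shows that
$$c(y_Az_B)\,y_{A'}(x+v)-c(y_{A'}z_B)\,y_A(x+v)$$
vanishes on $Z$. It has degree at most one, so it vanishes on $\mathbb A$. Since $y_A$, $y_{A'}$ and $h$ are linearly independent, $c(y_Az_B)=0$. Thus $c=0$.

As $I_2$ generates $I$, the translate $Z+v\subseteq V$ is a subscheme of $\operatorname{Spec}(S/I)\cap\{h=s\}$, where $s=1+h(v)$.

If $s\ne0$, this intersection is the reduced scheme $s\Gamma$. Then $Z+v=s\Gamma_p$ for some $p$.

If $s=0$, the intersection is $\operatorname{Spec}S/(I,h)$, which has length $r+1$. By (3.2c), this ring has only one ideal of length one, namely its component of degree three. Then $Z$ is a translate of $Z_0$.

In both cases, the hypothesis that $Z$ is centered determines the translation. ∎

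We next compare the ways in which $K(Z)$ varies near the different sets $\Gamma_p$. In the manifold of centered ordered $r$-tuples of distinct points, choose a small smooth hypersurface $\Sigma_p$ through $\Gamma_p^0$, transverse to the orbit of the dilations. It has dimension $nr-n-1$. Let $\kappa_p$ be the map $Z\mapsto K(Z)$ from $\Sigma_p$ to the Grassmannian of $P_2$.

**(4.3) Proposition.** *Each $\kappa_p$ is an immersion at $\Gamma_p^0$. For $p\ne q$, the tangent spaces at $K$ to $\kappa_p(\Sigma_p)$ and $\kappa_q(\Sigma_q)$ meet in codimension at least $n(n-3)/2$ in each.*

*Proof.* Translations do not affect $K(Z)$, so we may work at $\Gamma_p$. A first order *motion* of $\Gamma_p$ is a family $v=(v_x)_{x\in\Gamma_p}$ with $v_x\in\ker h$. For $Q\in I_2$, there is a quadric $Q^v$, unique modulo $I_2$, such that
$$Q^v(x)=(\partial_{v_x}Q)(x)\quad\text{for }x\in\Gamma_p .$$
The quadric $Q-\varepsilon Q^v$ vanishes on the moved points. So, up to sign, the derivative of $K(Z)$ along $v$ is the map $I_2\to S_2/(I_2+hS_1)$ that sends $Q$ to $Q^v$.

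The *trivial* motions are those of the form $v_x=v_0-h(v_0)x$ with $v_0\in V$. They are the infinitesimal translations and dilations, and for them $Q^v=h\,\partial_{v_0}Q$. The tangent space of $\Sigma_p$ is a complement to the trivial motions.

Suppose that a motion $v$ of $\Gamma_p$ and a motion $w$ of $\Gamma_q$ give the same derivative. We allow $p=q$. Then $Q^v-Q^w\equiv h\varphi(Q)$ modulo $I_2$, for a linear map $\varphi:I_2\to S_1$. On $\Theta=\Gamma_p\cap\Gamma_q$ we have
$$\varphi(Q)(x)=(\partial_{v_x-w_x}Q)(x). \tag{2}$$

Differentiating a relation $\sum l_iQ_i=0$ at the points of $\Theta$ shows that $\sum l_i\varphi(Q_i)$ vanishes on $\Theta$. By (3.4), after adding a trivial motion to $w$, we may assume that $\varphi$ takes values in $\mathbb Ch$.

If $Q$ is one of the binomials in (3.2a), choose $e_g\in\Theta$ such that $x_g$ does not occur in $Q$. The gradient of $Q$ vanishes at $e_g$, so (2) gives $\varphi(Q)=0$. Thus $\varphi=0$.

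Since $I_2$ defines $\Gamma$ as a scheme, (2) now gives $v_x=w_x$ on $\Theta$. Taking $p=q$ and starting from $w=0$, we see that only trivial motions have derivative zero. This proves the first assertion.

Now let $p\ne q$. Let $N_p\subseteq I_2^*$ be the space of functionals $Q\mapsto(\partial_{v_0}Q)(p)$ with $v_0\in V$. It has dimension at most $n$. For a motion $v$ of $\Gamma_p$, let $\beta(v)\in I_2^*/N_p$ be the class of the functional
$$Q\longmapsto\sum_{x\in\Gamma_p}\lambda_x(\partial_{v_x}Q)(x).$$
By (3.2b), this sum equals $-\lambda_pQ^v(p)$. Hence $\beta$ kills the trivial motions.

If $v$ has the same derivative as a motion $w$ of $\Gamma_q$, normalized as above, then $Q^v(p)=Q^w(p)=(\partial_{w_p}Q)(p)$. So $\beta(v)=0$.

On the other hand, $\beta$ is surjective. Indeed, a quadric in $I_2$ that is killed by $N_p$ and by all the displayed functionals is singular at every point of $\Gamma$, and is therefore zero. So the kernel of $\beta$ on the tangent space of $\Sigma_p$ has codimension at least $\binom n2-n=n(n-3)/2$. ∎

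We can now prove the main result.

**(4.4) Theorem.** *Let $n=2^k-1$ with $k\ge5$, and let $r=2n+1$. The point $Z_0$ of $H_n^r$ has type $\bigl(2n+2,\;n(n-3)/2\bigr)$.*

*Proof.* For $p\in\Gamma$, consider the holomorphic map
$$\Phi_p:\Sigma_p\times\mathbb C\times\mathbb C^n\to H_n^r,\qquad \Phi_p(Z,t,b)=tZ+b .$$
It takes $(\Gamma_p^0,0,0)$ to $Z_0$. If $\Phi_p(Z,t,b)=Z_0$, then $b=0$, $t=0$ and $\kappa_p(Z)=K$. By (4.3), the point $(\Gamma_p^0,0,0)$ is isolated in its fiber. So $\Phi_p$ is a finite map of germs, and its image $B_p$ is an irreducible analytic germ of dimension $nr$. Thus $B_p$ is a branch of $H_n^r$ at $Z_0$.

We show that there are no other branches. Let $Z_i$ be a sequence of reduced schemes tending to $Z_0$. Then $\gamma(Z_i)\to0$. Write $Z_i-\gamma(Z_i)=t_iZ_i'$, with $t_i>0$ and $\|\xi(Z_i')\|=1$. The coordinates in $\xi$ have positive weights, so $t_i\to0$. Moreover, $K(Z_i')\to K$.

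After passing to a subsequence, $Z_i'$ converges to a point $Z'\in\mathcal U$. This point is centered, $K(Z')=K$, and $\xi(Z')\ne0$. By (4.2), $Z'=s\Gamma_p^0$ for some $p$ and some $s\ne0$.

Every centered scheme near $s\Gamma_p^0$ is a dilate of a point of $\Sigma_p$. So for large $i$ we have $Z_i'=s_iY_i$, with $s_i\to s$ and $Y_i\to\Gamma_p^0$ in $\Sigma_p$. Then
$$Z_i=\Phi_p\bigl(Y_i,\;t_is_i,\;\gamma(Z_i)\bigr),$$
and the arguments tend to $(\Gamma_p^0,0,0)$. It follows that $\bigcup_pB_p$ contains every reduced scheme sufficiently near $Z_0$. Those schemes are dense in $H_n^r$, so $\bigcup_p B_p$ is the whole germ.

Finally, let $p\ne q$, and put $E=\kappa_p^{-1}(\kappa_q(\Sigma_q))$. By (4.3), the germ $E$ has codimension at least $n(n-3)/2$ in $\Sigma_p$. Since $K(tZ+b)=K(Z)$, we have
$$B_p\cap B_q\subseteq\Phi_p(E\times\mathbb C\times\mathbb C^n).$$
So the $2n+2$ branches $B_p$ are distinct, and any two meet in codimension at least $n(n-3)/2$. ∎

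**(4.5) Corollary.** *Let $X$ be a smooth quasi-projective variety of dimension at least $31$, and let $r\ge63$. The principal component of $\operatorname{Hilb}^r(X)$ has a point of type $(64,434)$. In particular, it is not normal, it is not unibranch, and it is not the support of any scheme satisfying $S_2$.*

*Proof.* For $X=\mathbb C^{31}$ and $r=63$, this is (4.4) with $k=5$, combined with (2.3). Adding distant reduced points to $Z_0$ multiplies the germ by a smooth germ.

The subschemes of $\mathbb C^{31}\times\mathbb C^j$ that project isomorphically into $\mathbb C^{31}$ form an open subset of the Hilbert scheme. This subset is a vector bundle over $\operatorname{Hilb}^r(\mathbb C^{31})$. The part of it lying in the principal component is the restriction of the bundle to $H^r_{31}$. This settles the case of affine space. The general case follows by choosing local analytic coordinates on $X$. ∎

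**(4.6) Remarks.** By (2.3), as $k$ grows there is no bound on the number of summands of the canonical module at $Z_0$. Nor is there a bound on the difference between dimension and depth.

Let $\mathcal C$ be the closure of the set of simultaneously diagonalizable $n$-tuples of $r\times r$ matrices. The open subset of $\mathcal C\times\mathbb C^r$ on which the vector is cyclic is a principal $\mathrm{GL}_r$-bundle over $H_n^r$. Hence $\mathcal C$ also fails to be normal or $S_2$ when $n\ge31$ and $r\ge63$.

We have not tried to minimize these numbers, and our argument does not decide whether $H_n^r$ is normal for $3\le n\le30$.

## 5. Secant varieties

We write $\sigma_r$ for the affine cone over the variety swept out by secant $(r-1)$-planes. It is well known that the tensors used below have several decompositions [BCO], [CC]. What we add is that these decompositions account for all the branches, and that the branches meet in codimension at least two.

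For three factors, Landsberg and Weyman [LW] proved that $\sigma_r$ is Cohen–Macaulay when $r\le 3$. The next theorem shows that this fails at $r=5$.

**(5.1) Theorem.** *Let $a_0,b_0\ge3$, and put $r=(a_0-1)(b_0-1)+1$ and $\delta=\binom{a_0+b_0-2}{a_0-1}$. Suppose that $a\ge a_0$, $b\ge b_0$, $(a,b)\ne(a_0,b_0)$ and $c\ge r$. Then $\sigma_r(\mathbb P^{a-1}\times\mathbb P^{b-1}\times\mathbb P^{c-1})$ has a point of type*
$$\left(\binom\delta r,\ \ (a-a_0)(b_0-1)+(b-b_0)(a_0-1)\right).$$
*Consequently it is neither normal nor $S_2$. In particular, $\sigma_5(\mathbb P^2\times\mathbb P^3\times\mathbb P^4)$ has a point of type $(6,2)$.*

*Proof.* Let $A_0\subseteq A$ and $B_0\subseteq B$ be vector spaces of dimensions $a_0\le a$ and $b_0\le b$. Let $X\subseteq\mathbb P(A\otimes B)$ be the Segre variety. Let $W$ be the closure, in the Grassmannian of $r$-dimensional subspaces of $A\otimes B$, of the set of spans of $r$ independent points of $X$.

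View tensors as linear maps $\mathbb C^c\to A\otimes B$. The open subset of $\sigma_r$ on which these maps have rank $r$ is a fiber bundle over $W$ with smooth fiber. So it is enough to find a point of the stated type on $W$.

Let $\Lambda\subseteq A_0\otimes B_0$ be a general subspace of dimension $r$. The Segre variety in $\mathbb P(A_0\otimes B_0)$ has codimension $r-1$ and degree $\delta>r$. Hence $\mathbb P(\Lambda)\cap X$ consists of $\delta$ reduced points. By the general position theorem [ACGH, Chapter III, §1], any $r$ of them span $\Lambda$.

Let $Y\subseteq\operatorname{Hilb}^r(X)\times W$ be the closure of the set of pairs consisting of $r$ independent points and their span. Every $(Z,\Lambda')\in Y$ satisfies $Z\subseteq\mathbb P(\Lambda')$. So the fiber of $Y\to W$ over $\Lambda$ consists of the $\binom\delta r$ subsets of $\mathbb P(\Lambda)\cap X$ with $r$ elements. Near each of them, $Y$ is isomorphic to the smooth space of configurations of $r$ points.

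For a point $p=\alpha\otimes\beta$ of $\mathbb P(\Lambda)\cap X$, put $T_p=A\otimes\beta+\alpha\otimes B$ and $\bar T_p=(T_p+\Lambda)/\Lambda$. The intersection is reduced, so $T_p\cap\Lambda=\mathbb Cp$ and $\dim\bar T_p=a+b-2$. Therefore the differential of $Y\to W$ at $Z$ is injective, with image
$$L_Z=\{f\in\operatorname{Hom}(\Lambda,(A\otimes B)/\Lambda): f(p)\in\bar T_p\text{ for all }p\in Z\}.$$

Let $Z'\ne Z$ be another point of the fiber, and choose $q\in Z'-Z$. The expansion of $q$ in the basis $Z$ has no zero coefficient. So evaluation at $q$ maps $L_Z$ onto $\sum_{p\in Z}\bar T_p$. Since $\Lambda$ is general, the factors of the points of $Z$ span $A_0$ and $B_0$. Hence
$$\sum_{p\in Z}\bar T_p=(A\otimes B_0+A_0\otimes B)/\Lambda .$$
Evaluation at $q$ maps $L_Z\cap L_{Z'}$ into the subspace $\bar T_q$. Thus $L_Z\cap L_{Z'}$ has codimension in $L_Z$ at least
$$ab_0+a_0b-a_0b_0-r-(a+b-2)=(a-a_0)(b_0-1)+(b-b_0)(a_0-1).$$
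This number is at least two. Now apply (2.4) and (2.3). ∎

**(5.2) Theorem.** *Let $e\ge4$, $d=2e$ and $r=3e$. The secant cone $\sigma_r$ of the $d$-th Veronese embedding of $\mathbb P^2$ has a point of type $(s,\,r-9)$ with $s\ge2$. Consequently it is neither normal nor $S_2$.*

*Proof.* Here let $S=\mathbb C[x,y,z]$, so that $\sigma_r\subseteq S_d^*$. For a subscheme $Z\subseteq\mathbb P^2$, let $\langle Z\rangle\subseteq S_d^*$ be the annihilator of the forms vanishing on $Z$.

Let $E=V(q)$ be a smooth cubic, with hyperplane class $H$. Then $\dim\langle E\rangle=3d=2r$. By Riemann–Roch, an effective divisor on $E$ of degree at most $3j$ imposes independent conditions on $S_j$ unless it belongs to $|jH|$.

The spaces $\langle Z\rangle$, for $Z\in\operatorname{Sym}^rE$, form a vector bundle whose total space has dimension $2r$. It maps to $\langle E\rangle$. At a general point the differential has image $\langle 2Z\rangle=\langle E\rangle$, so the map is dominant and generically finite. It is not birational, because the total space maps onto $E$ and so is not rational.

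Hence a general $F\in\langle E\rangle$ lies in $\langle Z\rangle$ for finitely many divisors $Z_1,\dots,Z_s$, with $s\ge2$. Each $Z_i$ is reduced and satisfies $2Z_i\not\sim dH$, and $F$ is a combination of its points with nonzero coefficients. For $i\ne j$, the set $Z_i\cup Z_j$ is dependent in degree $d$, so it has $3d$ points.

Since $Z_1\not\sim eH$, the bilinear form $(f,g)\mapsto F(fg)$ on $S_e$ has rank $r$ and kernel $qS_{e-3}$.

Let $Y\subseteq\operatorname{Hilb}^r(\mathbb P^2)\times\sigma_r$ be the closure of the set of pairs $(Z,F')$ in which $Z$ is reduced and independent in degree $d$, and $F'\in\langle Z\rangle$. Suppose that $(Z,F)$ is a limit of such pairs $(Z^\nu,F^\nu)$. For large $\nu$, the bilinear form of $F^\nu$ has rank $r$, and its kernel is the space of forms of degree $e$ that vanish on $Z^\nu$. These kernels converge to $qS_{e-3}$, so $Z\subseteq E$. Then $Z$ is independent in degree $d$, and so $F\in\langle Z\rangle$.

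Thus the fiber of $Y\to\sigma_r$ over $F$ is $\{Z_1,\dots,Z_s\}$. Near these points $Y$ is smooth of dimension $3r$. The image $L_i$ of the differential at $Z_i$ is the annihilator of the forms of degree $d$ that are singular along $Z_i$.

Since $2Z_i\not\sim dH$, these forms are exactly the products $qg$ with $g\in S_{d-3}$ vanishing on $Z_i$. As $r<3(d-3)$, we get $\dim L_i=3d+r=3r$. So the differential is injective.

If $g$ also vanishes on $Z_j$ for some $j\neq i$, then it vanishes at $3d$ points of $E$, and so is divisible by $q$. Hence $L_i+L_j$ is the annihilator of $q^2S_{d-6}$, which has dimension $6d-9=4r-9$. Therefore $L_i\cap L_j$ has codimension $r-9\ge3$ in $L_i$. Apply (2.4) and (2.3). ∎

**(5.3) Remark.** The points found in (5.1) and (5.2) are not the vertex of the cone. So the projective secant varieties themselves fail to be locally Cohen–Macaulay. By (2.3b), this cannot be repaired by choosing a different scheme structure. In particular, no ideal that defines one of these varieties set-theoretically is a Cohen–Macaulay ideal.
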